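\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sh}{\widehat S}

\begin{document}

\title{Factoring the adjoint, and other representations,\\
of a generic matrix in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a generic $n\times n$ matrix. Bergman showed in characteristic~$0$
that if $\adj(X)$ is a product of two noninvertible square matrices, then $n$
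is even and one factor has determinant $\det(X)$, up to a unit. We prove this
in every characteristic, answering his question. Over a field, the factors may
even have formal power series as entries.

We then determine which polynomial representations $\rho$ of $\mathrm{GL}_n$,
other than Frobenius twists, give a matrix $\rho(X)$ that cannot be factored.
They are $\bw^1$, $\bw^2$, $\bw^n$ and, for $n$ odd, $\bw^{n-1}$. Finally, we
show that Bergman's proposed list of five maximal factorizations of
$\det(X)\,I_n$ is incomplete for every odd $n\geq5$. For odd prime $n$ it is
complete if cancellation of degrees is forbidden.
\end{abstract}

\section{Introduction.}\label{intro}

Let $k$ be a field, let $n\geq2$, and let $X=(x_{ij})$ be an $n\times n$
matrix of indeterminates. We write
$$S=k[x_{ij}],\qquad \Sh=k[[x_{ij}]],\qquad f=\det(X),\qquad R=S/(f).$$
The classical adjoint of $X$ satisfies
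\begin{equation}\label{fI}
f\,I_n\;=\;X\adj(X)\;=\;\adj(X)\,X.
\end{equation}
Call a square matrix an \emph{atom} if it is not invertible and is not a
product of two noninvertible matrices of the same size. Matrices are over $S$
unless we say otherwise. The element $f$ is prime in $S$, and also in $\Sh$, as
one sees from forms of lowest degree. So over either ring $X$ is an atom, and
any factorization
\begin{equation}\label{YZ}
\adj(X)\;=\;YZ
\end{equation}
into noninvertible $n\times n$ matrices satisfies, up to units,
\begin{equation}\label{dets}
\det(Y)=f^d,\qquad\det(Z)=f^{n-1-d},\qquad 0<d<n-1.
\end{equation}

Bergman \cite{Be} proved that in characteristic~$0$ a
factorization~(\ref{YZ}) over $S$ requires $n$ to be even and $d$ to be $1$ or
$n-2$. Buchweitz and Leuschke \cite{BL} constructed factorizations with these
values of $d$ for all even $n\geq4$, over every commutative ring, and
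classified them. They also excluded the case $n=3$ in all characteristics.
Bergman's argument rests on results of Glover, Homer and Stong \cite{GHS} and
of De~Concini and Reichstein \cite{CR} on the topology of complex projective
space. He asked whether his theorem holds in positive characteristic. As far as
we know, this has remained open for every $n\geq5$.

We shall show in Theorem~\ref{main} that \emph{it holds in every
characteristic, and even over $\Sh$}. As in \cite{Be}, we evaluate a
factorization on idempotent matrices. The plan of factoring a Chern polynomial
and then imposing Schwarzenberger's integrality conditions comes from the
topological literature just cited. We carry it out in the Grothendieck group
of a ring, with a short self-contained proof of the arithmetic that is needed.

Up to signs and transposition, $\adj(X)$ is the exterior power $\bw^{n-1}X$.
Bergman also asked what happens for the other exterior powers and, in
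characteristic~$0$, for all Schur functors. Theorem~\ref{functor} answers both
questions. \emph{If $\rho$ is a homogeneous polynomial representation of
positive degree, and is not a Frobenius twist, then $\rho(X)$ is an atom
exactly when $\rho$ is $\bw^1$, $\bw^2$ or $\bw^n$, or is $\bw^{n-1}$ with $n$
odd.} In particular, $\bw^mX$ factors whenever $3\leq m\leq n-2$.

In \S\ref{all} we take up two more questions from \cite{Be}. The first is
whether, for odd $n$, the matrix $fI_n$ has essentially only five
factorizations into atoms. The second is whether every factorization can be
adjusted so that no cancellation of degrees occurs. Both answers are negative.
But when $n$ is an odd prime, the five factorizations are precisely those that
can be so adjusted (Theorem~\ref{prime}). What we have not been able to decide
is listed in \S\ref{questions}.

\section{Idempotents and splittings.}\label{split}

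Let $J$ be the variety of idempotent $n\times n$ matrices of rank $n-1$. It is
smooth, affine and irreducible. It is the variety $\mathrm{CGr}_k(1,n)$ of
\cite{Be}, also known as the Jouanolou device of $\PP^{n-1}$. Let $C$ be its
coordinate ring and $E$ the universal idempotent over $C$. Substituting $tE$
for $X$ defines a homomorphism into an integral domain,
$$\ph:\Sh\longrightarrow C((t)).$$
We have $\ph(f)=0$ and $\ph(\adj(X))=t^{n-1}(I_n-E)$. The entries of $\adj(X)$
are the partial derivatives $\partial_{ij}f$, and $I_n-E$ has trace~$1$. Hence
the elements $\ph(\partial_{ij}f)$ generate the unit ideal.

Let $L$ and $Q$ be the kernel and the image of $E$ on $C((t))^n$. They are
projective modules of ranks $1$ and $n-1$, with $L\oplus Q=C((t))^n$. For a
square matrix $Y$ over $\Sh$ put $P(Y)=\cok\ph(Y)$. Then
\begin{equation}\label{Ps}
P(X)\cong L,\qquad P(X\tr)\cong L^{-1},\qquad P(\adj(X))\cong Q,\qquad
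P(\bw^2X)\cong L\otimes Q.
\end{equation}

We say that an $N\times N$ matrix $Y$ \emph{divides $f$} if $YY'=fI_N$ for
some $N\times N$ matrix $Y'$. In that case $Y'Y=fI_N$ as well. By Laplace
expansion, each $\bw^mX$ divides $f$. The next lemma takes the place of the
rank computations in \cite[\S2]{Be}.

\begin{lemma}\label{proj}
Let $T$ be a square matrix over $\Sh$ that divides $f$.

\textup{(i)} If $\det(T)$ is a unit times $f^d$, then $P(T)$ is projective of
rank $d$.

\textup{(ii)} If $T=YZ$ with $Y$ and $Z$ square, then $Y$ and $Z$ divide $f$,
and $P(T)\cong P(Y)\oplus P(Z)$.
\end{lemma}

\begin{proof}
(i) Let $TT'=fI_N$. Apply each $\partial_{ij}$ to this equation, then apply
$\ph$, and take a suitable linear combination. We get matrices $H$ and $H'$
over $C((t))$ with
\begin{equation}\label{homotopy}
H\,\ph(T')+\ph(T)\,H'=I_N.
\end{equation}
Right multiplication by $\ph(T)$ gives $\ph(T)H'\ph(T)=\ph(T)$. So $\ph(T)H'$
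is an idempotent with the same image as $\ph(T)$, and $P(T)$ is projective.

Over the discrete valuation ring $\Sh_{(f)}$, the matrix $T$ is equivalent to
$\diag(fI_d,I_{N-d})$, and $T'$ is equivalent to $\diag(I_d,fI_{N-d})$. Hence
$f$ divides all minors of $T$ of size greater than $N-d$, and all minors of
$T'$ of size greater than $d$. Thus $\rank\ph(T)\leq N-d$ and
$\rank\ph(T')\leq d$. By~(\ref{homotopy}) these two ranks add up to at least
$N$, so both bounds are attained.

(ii) We have $Y(ZT')=fI_N=(T'Y)Z$. The sequence
$$P(Z)\xrightarrow{\ \ph(Y)\ }P(T)\longrightarrow P(Y)\longrightarrow0$$
is exact. By (i) its terms are projective, and the rank of the middle term is
the sum of the other two ranks. So the second map splits. The first map is then
a surjection onto a projective module of the same rank as $P(Z)$, and is
therefore injective.
\end{proof}

\section{Chern polynomials and roots of unity.}\label{chern}

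Put $\ell=[L]$ and $u=\ell-1$. We claim that base change gives isomorphisms
\begin{equation}\label{K0}
\ZZ[u]/(u^n)\;=\;K_0(\PP^{n-1})\;\cong\;K_0(C)\;\cong\;K_0(C((t))).
\end{equation}
The map $J\to\PP^{n-1}$ taking an idempotent to its kernel is locally trivial,
with affine spaces as fibres, and $\mathcal O(-1)$ pulls back to $\ker E$. This
gives the first two identifications
\cite[\S7, Prop.~4.1; \S8, Thm.~2.1]{Qu}. Next, $K_0(C)\cong K_0(C[[t]])$ by
lifting of idempotents. As $C$ and $C[[t]]$ are regular, there is an exact
localization sequence
$$K_0(C)\longrightarrow K_0(C[[t]])\longrightarrow K_0(C((t)))\longrightarrow0.$$
Its first map is zero, since a projective $C$-module $P$ is the cokernel of
multiplication by $t$ on $P[[t]]$. This proves~(\ref{K0}).

Let $P$ be a finitely generated projective $C((t))$-module. Its class is
uniquely $\sum_{j=0}^{n-1}a_j\ell^j$ with $a_j\in\ZZ$. Define its \emph{Chern
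polynomial} $c(P)\in\ZZ[h]$ to be the polynomial of degree less than $n$ with
$$c(P)\;\equiv\;\prod_j(1+jh)^{a_j}\pmod{h^n}.$$
Clearly $c(P\oplus P')\equiv c(P)\,c(P')\pmod{h^n}$. We include the proof of
two standard properties.

\begin{lemma}\label{roots}
Let $P$ have rank $r$. Then $c(P)$ has degree at most $r$. If we write
$c(P)=\prod_{i=1}^r(1+\alpha_ih)$ with $\alpha_i\in\mathbb C$, then
\begin{equation}\label{class}
[P]\;=\;\sum_{m=0}^{n-1}\ \sum_{i=1}^r\binom{\alpha_i}{m}\,u^m.
\end{equation}
In particular, $\sum_i\binom{\alpha_i}m$ is an integer for $0\leq m<n$.
\end{lemma}

\begin{proof}
The polynomial $\sum_i[\bw^iP]\,z^i(1-z)^{r-i}$ is multiplicative on direct
sums. For a module of rank one it equals $1+([P]-1)z$. Hence
$$\sum_{i=0}^r[\bw^iP]\,z^i(1-z)^{r-i}\;=\;
\prod_j\bigl(1+(\ell^j-1)z\bigr)^{a_j}$$
as power series in $z$. Now $\ell^j-1\equiv ju\pmod{u^2}$. So for $i<n$ the
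coefficient of $z^i$ on the right is congruent to $c_iu^i$ modulo $u^{i+1}$,
where $c_i$ is the coefficient of $h^i$ in $c(P)$. The left side has degree at
most $r$, so $c_i=0$ for $i>r$.

Taking logarithms in the definition of $c(P)$ gives
$\sum_i\alpha_i^m=\sum_ja_jj^m$ for $0<m<n$. For $m=0$ the same equation says
that $r=\sum_ja_j$. Therefore $\sum_i\binom{\alpha_i}m=\sum_ja_j\binom jm$ for
$0\leq m<n$, and this is the coefficient of $u^m$ in $\sum_ja_j(1+u)^j$.
\end{proof}

\begin{lemma}\label{arith}
Let $\Sigma$ be a set of fewer than $n/2$ complex $n$th roots of unity. Suppose
that $\sum_{\omega\in\Sigma}\binom\omega j\in\ZZ$ for $0\leq j<n$. Then
$\Sigma\subseteq\{1,-1\}$.
\end{lemma}

\begin{proof}
Suppose that $\zeta\in\Sigma$ has order $e\geq3$. Let $\mathfrak o$ be the ring
generated by the $n$th roots of unity. Put $m=n-|\Sigma|>n/2$ and
$g(x)=\prod_{\omega\in\Sigma\setminus\{\zeta\}}(x-\omega)$. The polynomial
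$\binom xm g(x)$ has degree $n-1$ and maps $\ZZ$ into $\mathfrak o$. So it is
an $\mathfrak o$-linear combination of the $\binom xj$ with $j<n$. Summing its
values over $\Sigma$, we find that $\binom\zeta m g(\zeta)\in\mathfrak o$. But
$g(\zeta)$ divides
$\prod_{\omega^n=1,\;\omega\neq\zeta}(\zeta-\omega)=n\zeta^{n-1}$. Hence
\begin{equation}\label{integral}
\frac{n}{m!}\;\zeta(\zeta-1)\cdots(\zeta-m+1)\;\in\;\mathfrak o.
\end{equation}

Let $p=3$ if $e$ is a power of $2$, and let $p=2$ otherwise. Then the part $e'$
of $e$ that is prime to $p$ is at least $p+1$. Modulo a prime $\mathfrak p$ of
$\mathfrak o$ above $p$, the element $\zeta$ has order $e'$, and so does not
lie in $\mathbb F_p$. Thus no factor $\zeta-i$ in~(\ref{integral}) lies in
$\mathfrak p$. If $p^v$ is the exact power of $p$ dividing $n$, it follows that
$p^{v+1}$ does not divide $m!$.

On the other hand $n\geq e'p^v$, so $m>(p+1)p^v/2$. If $v=0$, this gives
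$m\geq p$. If $v\geq1$, it gives $m\geq p^v$ and $m\geq2p$, so the integers
from $1$ to $m$ include $p^v$ and another multiple of $p$. In both cases
$p^{v+1}$ divides $m!$, a contradiction.
\end{proof}

\begin{proposition}\label{Qsplit}
Suppose that $Q\cong P\oplus P'$ with $0<\rank P\leq\rank P'$. Then $n$ is
even, $P$ has rank~$1$, and $[P]=\ell^{-1}$. Moreover, $Q$ is never a direct
sum of three nonzero modules.
\end{proposition}

\begin{proof}
Since $[Q]=n-\ell$, we have
$$c(P)\,c(P')\;\equiv\;(1+h)^{-1}\;\equiv\;
\prod_{\zeta^n=1,\;\zeta\neq1}(1+\zeta h)\pmod{h^n}.$$
By Lemma~\ref{roots} the left side has degree at most $n-1$. So it is equal to
the right side, and each of its two factors has degree exactly the rank of the
corresponding module. Thus $c(P)=\prod_{\zeta\in\Sigma}(1+\zeta h)$, where
$\Sigma$ is a set of $n$th roots of unity with $1\notin\Sigma$ and
$0<|\Sigma|=\rank P<n/2$. Lemmas \ref{roots} and~\ref{arith} give
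$\Sigma=\{-1\}$. So $n$ is even, and~(\ref{class}) gives
$[P]=(1+u)^{-1}=\ell^{-1}$.

If $Q$ were a sum of three nonzero modules, this argument would apply to each
of the two of smallest rank. Then $(1-h)^2$ would divide $c(Q)$, whose roots
are distinct.
\end{proof}

\section{The result for the adjoint.}\label{adjoint}

In the next theorem only, $k$ is allowed to be an integral domain.

\begin{theorem}\label{main}
Consider $n\times n$ matrices over $k[x_{ij}]$, where $k$ is an integral
domain, or over $k[[x_{ij}]]$, where $k$ is a field. The characteristic of $k$
is arbitrary.

If $n$ is odd, then $\adj(X)$ is an atom. If $n$ is even, then in every
factorization $\adj(X)=YZ$ into noninvertible matrices, one of $\det(Y)$ and
$\det(Z)$ is a unit times $\det(X)$. For no $n$ is $\adj(X)$ a product of three
noninvertible matrices.
\end{theorem}

\begin{proof}
First let $k$ be a field, and work over $\Sh$. By Lemma~\ref{proj}
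and~(\ref{Ps}), a factorization of $\adj(X)$ into noninvertible matrices
decomposes $Q$ into nonzero summands, one for each factor. Their ranks are the
exponents of $f$ in the determinants of the factors. All the assertions now
follow from Proposition~\ref{Qsplit}.

Now let $k$ be a domain with field of fractions $K$, and let $Y$ be one of the
factors in a factorization over $k[x_{ij}]$. Then $\det(Y)=af^d$ for some
$a\in K^\times$, and the other factors have determinants with product
$a^{-1}f^{n-1-d}$. The monomial $(x_{11}\cdots x_{nn})^j$ has coefficient $1$
in $f^j$, so both $a$ and $a^{-1}$ lie in $k$. Hence if $Y$ is noninvertible,
then $d>0$, and $Y$ remains noninvertible over $K[[x_{ij}]]$. The first case
applies.
\end{proof}

In view of the construction in \cite{BL}, the restriction on $d$ cannot be
improved. That three factors cannot occur was already announced, for the
factorizations they construct, by Buchweitz and Leuschke; see \cite[\S6]{Be}.

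\section{The result for other functors.}\label{functors}

By a \emph{representation of degree $m$} on $W=k^N$, where $m,N\geq1$, we mean
an $N\times N$ matrix $\rho(X)$ of forms of degree $m$ such that
$\rho(I_n)=I_N$ and $\rho(AB)=\rho(A)\rho(B)$ for matrices $A$, $B$ over any
commutative $k$-algebra. These are the homogeneous polynomial representations
of the algebraic group $\mathrm{GL}_n$. In characteristic $p$, we call $\rho$ a
\emph{Frobenius twist} if its entries are polynomials in the $x_{ij}^p$. In
characteristic~$0$ there are no Frobenius twists.

Since $\rho(X)\rho(\adj(X))=f^mI_N$, we have $\det\rho(X)=f^\nu$ for some
$\nu>0$. Let $W_\mu$ denote the weight space of $\mu=(\mu_1,\dots,\mu_n)$.
Evaluating at diagonal matrices gives
\begin{equation}\label{nu}
\nu\;=\;\sum_\mu\mu_1\dim W_\mu,
\end{equation}
and every $\mu_1$ that occurs is nonnegative.

We begin with one more atom. We shall use a theorem of Bruns \cite{Br}, in the
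form recorded in \cite[Introduction and \S4]{BL}: \emph{every maximal
Cohen--Macaulay $R$-module of rank one is isomorphic to $R$, $\cok X$ or
$\cok X\tr$.}

\begin{proposition}\label{wedge2}
The matrix $\bw^2X$ is an atom for every $n\geq2$.
\end{proposition}

\begin{proof}
For $n=2$ the matrix is $(f)$. Let $n\geq3$, and suppose that $\bw^2X=YZ$ with
$Y$ and $Z$ noninvertible. By Lemma~\ref{proj} and~(\ref{Ps}),
$$Q\;\cong\;(L^{-1}\otimes P(Y))\oplus(L^{-1}\otimes P(Z)).$$
By Proposition~\ref{Qsplit}, one of the two factors has determinant $f$, up to
a unit. Transposing and then substituting $X\tr$ for $X$ reverses the order of
the factors, so we may assume that this factor is $Y$. The same proposition
then gives $[P(Y)]=1$.

The $S$-module $\cok Y$ is annihilated by $f$ and has projective dimension~$1$.
So it is a maximal Cohen--Macaulay $R$-module, and its rank is one. It is not
isomorphic to $\cok X$ or $\cok X\tr$, since by~(\ref{Ps}) these give the
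classes $\ell^{\pm1}\neq1$. Thus $\cok Y\cong R$.

It follows that $\cok\bw^2X$ maps onto $R$. In other words, there is a row $w$
over $S$ with $w(0)\neq0$ and $w\cdot\bw^2X\equiv0\pmod f$. As $n\geq3$, the
terms of degree $2$ give $w(0)\cdot\bw^2X=0$. Putting $X=I_n$ yields $w(0)=0$,
a contradiction.
\end{proof}

Our factorizations, like those in \cite[\S2]{BL}, come from differentiation.
Let $D_{aj}=(\partial_{aj}\rho)(I_n)$. This is the action on $W$ of the matrix
unit $\mathbf e_{aj}$, regarded as an element of the Lie algebra. Put
$$V\;=\;D_{11}W+D_{12}W+\dots+D_{1n}W.$$

\begin{lemma}\label{polar}
If $\dim V\geq n$, then $\rho(X)=Y\diag(X,I_{N-n})\,U$ for some $N\times N$
matrix $Y$ over $S$ and some $U\in\mathrm{GL}_N(k)$.
\end{lemma}

\begin{proof}
Consider the bilinear map
$$\beta:k^n\times W^n\to W,\qquad
\beta(v,w)=\sum_{a,j}v_aD_{aj}w_j.$$
It is $\mathrm{GL}_n$-equivariant when $W^n$ is identified with
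$(k^n)^*\otimes W$. So for each $v\neq0$ the map $\beta(v,-)$ has rank
$\dim V\geq n$, and its kernel has codimension at least $n$. The same is true
over the algebraic closure of $k$.

We claim that $\beta(-,w)$ is injective for some $w\in W^n$. If $k$ has $q$
elements, the above kernels together cover at most the fraction
$q^{-n}(q^n-1)/(q-1)<1$ of $W^n$. If $k$ is infinite, note that the kernels
form a family parametrized by $\PP^{n-1}$. Their union therefore lies in a
proper closed subvariety of $W^n$, and this misses some $k$-point. The claim
follows.

Fix such a $w$. The vectors $u_a=\sum_jD_{aj}w_j$, for $1\leq a\leq n$, are
linearly independent. The coefficient of $\varepsilon$ in the identity
$\rho(X)\rho(I_n+\varepsilon\mathbf e_{aj})=\rho(X+\varepsilon X\mathbf e_{aj})$
gives
$$\rho(X)\,D_{aj}\;=\;\sum_ix_{ia}\,\partial_{ij}\rho(X).$$
Hence $\rho(X)u_a=\sum_iy_ix_{ia}$, where $y_i=\sum_j\partial_{ij}\rho(X)\,w_j$.
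Let $U^{-1}$ be an invertible matrix over $k$ whose first $n$ columns are
$u_1,\dots,u_n$. Let $Y$ be obtained from $\rho(X)U^{-1}$ by replacing its
first $n$ columns with $y_1,\dots,y_n$. Then
$\rho(X)U^{-1}=Y\diag(X,I_{N-n})$.
\end{proof}

\begin{theorem}\label{functor}
Let $k$ be any field, let $n\geq2$, and let $\rho$ be a representation of
degree $m\geq1$ that is not a Frobenius twist. Then $\rho(X)$ is an atom if and
only if $\rho\cong\bw^m$ and either $m\in\{1,2,n\}$, or $m=n-1$ and $n$ is odd.
\end{theorem}

\begin{proof}
The matrices $\bw^1X$ and $\bw^nX$ have prime determinant. So the listed
matrices are atoms, by Theorem~\ref{main} and Proposition~\ref{wedge2}.

Conversely, suppose that $\rho(X)$ is an atom. We use the standard theory of
highest weights \cite[II.2, II.3.17, II.A]{Ja}. The identity
$$\begin{pmatrix}\rho_1&*\\0&\rho_2\end{pmatrix}=
\begin{pmatrix}I&0\\0&\rho_2\end{pmatrix}
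\begin{pmatrix}\rho_1&*\\0&I\end{pmatrix}$$
shows that $\rho$ is irreducible. Let
$\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ be its highest weight. If
$\lambda_n>0$, then $\rho$ is the determinant times a polynomial
representation, so $\diag(f,1,\dots,1)$ is a left factor of $\rho(X)$. The
other factor must be invertible, so $\nu=1$. This forces $N=1$ and
$\rho=\bw^n$. Assume from now on that $\lambda_n=0$.

In characteristic $p$, write $\lambda=\lambda'+p\lambda''$, where $\lambda'$
and $\lambda''$ are partitions with $n$th part $0$, and
$\lambda'_i-\lambda'_{i+1}<p$ for all $i$. Let $\rho'$ and $\rho''$ be the
irreducible representations with these highest weights. Steinberg's tensor
product theorem says that, in a suitable basis,
$$\rho(X)=\bigl(\rho'(X)\otimes I\bigr)\bigl(I\otimes\rho''((x_{ij}^p))\bigr).$$
As $\rho$ is not a Frobenius twist, $\lambda'\neq0$. As $\rho(X)$ is an atom,
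it follows that $\lambda''=0$. Thus $\lambda_i-\lambda_{i+1}<p$ for all $i$.

Let $r$ be the number of nonzero parts of $\lambda$, so that
$1\leq r\leq n-1$. In every characteristic we now have $\lambda_r\neq0$ in $k$.
Since $D_{11}$ acts on $W_\mu$ as the scalar $\mu_1$,
\begin{equation}\label{inV}
W_\mu\subseteq V\quad\text{whenever $\mu_1\neq0$ in $k$.}
\end{equation}
In each of the three cases below, we find at least $n$ weights $\mu$ of $W$
with $\mu_1>0$ and $W_\mu\subseteq V$. This gives $\dim V\geq n$, and also
$\nu\geq2$ by~(\ref{nu}). Both factors $Y$ and $\diag(X,I_{N-n})U$ in
Lemma~\ref{polar} are then noninvertible, so none of the three cases can occur.
For the count we may assume that $k$ is algebraically closed. Recall that each
permutation of $\lambda$ is a weight of multiplicity one.

\emph{Case 1: $\lambda_1>\lambda_r$.} By~(\ref{inV}), $V$ contains $W_\mu$ for
each permutation $\mu$ of $\lambda$ with $\mu_1=\lambda_r$. In particular
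$V\neq0$. By the equivariance of $\beta$, the space $V$ is stable under the
stabilizer of the first coordinate line of $k^n$. This group contains the
invertible upper triangular matrices, so $V$ contains the highest weight space.
It also contains the permutation matrices that fix the first coordinate, so $V$
contains $W_\mu$ for each permutation $\mu$ of $\lambda$ with
$\mu_1=\lambda_1$. Now $2\leq r\leq n-1$. So for either value of $\mu_1$, the
other $n-1$ entries are not all equal, and they have at least $n-1$
arrangements. This gives at least $2(n-1)\geq n$ weights.

\emph{Case 2: $\lambda_1=\dots=\lambda_r=a\geq2$.} In characteristic $p$ we
have $a<p$. If $w$ is a highest weight vector, then
$D_{r,r+1}D_{r+1,r}w=aw\neq0$. So $(a,\dots,a,a-1,1,0,\dots,0)$, with $r+1$
nonzero entries, is a weight. Its nonzero entries, like those of $\lambda$, are
nonzero in $k$. Every subset of $\{1,\dots,n\}$ that contains $1$ and has $r$
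or $r+1$ elements is the support of a permutation of one of these two weights.
So~(\ref{inV}) applies to at least
$\binom{n-1}{r-1}+\binom{n-1}r=\binom nr\geq n$ weights.

\emph{Case 3: $\rho=\bw^m$ with $3\leq m\leq n-2$.} Here $n\geq5$,
and~(\ref{inV}) applies to $\binom{n-1}{m-1}\geq\binom{n-1}2\geq n$ weights.

There remain the representations $\bw^m$ with $m\in\{1,2,n-1\}$. For even
$n\geq4$, the matrix $\bw^{n-1}X$ is not an atom, by \cite[\S2]{BL}.
\end{proof}

\section{Factorizations of $\det(X)\,I_n$.}\label{all}

A factorization
\begin{equation}\label{chain}
fI_n\;=\;A_1A_2\cdots A_s
\end{equation}
into $n\times n$ matrices over $S$ is \emph{maximal} if each $A_r$ is an atom.
Taking determinants shows that every factorization into noninvertible matrices
has at most $n$ factors, and so can be refined to a maximal one. We
call~(\ref{chain}) \emph{equivalent} to the factorization with factors
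$U_{r-1}A_rU_r^{-1}$, where $U_0,\dots,U_s\in\mathrm{GL}_n(S)$ and $U_0=U_s$.

Bergman \cite[\S7]{Be} lists five factorizations. These are the two
in~(\ref{fI}), the two obtained from them by putting $X\tr$ for $X$, and the
\emph{diagonal} one, in which $s=n$ and $A_r$ is the identity matrix with its
$r$th diagonal entry changed to $f$. He asks whether, for odd $n$, every
maximal factorization is equivalent to one of these.

\begin{proposition}\label{many}
For every $n\geq4$ and every field $k$, the matrix $fI_n$ has infinitely many
inequivalent maximal factorizations.
\end{proposition}

\begin{proof}
Let $\delta$ be the upper left minor of $X$ of size $n-2$. Let $G$ be the lower
right $2\times2$ block of $\adj(X)$, and let $G'=\adj(G)$. By Jacobi's
identity, $GG'=G'G=\delta fI_2$. For $j\geq1$ put $g=1-\delta^j$. The usual
Koszul construction of matrix factorizations, applied to $f=\delta^jf+gf$,
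gives
$$\begin{pmatrix}G&gI_2\\-fI_2&\delta^{j-1}G'\end{pmatrix}
\begin{pmatrix}\delta^{j-1}G'&-gI_2\\fI_2&G\end{pmatrix}\;=\;fI_4.$$
Call these two factors $A^{(j)}$ and $B^{(j)}$. Then
$$fI_n\;=\;\diag(A^{(j)},I_{n-4})\,\diag(B^{(j)},fI_{n-4}).$$
Under the substitution $X=\diag(y,1,\dots,1,0,0)$, the matrices $G$, $G'$ and
the element $f$ become zero, while $g$ becomes $1-y^j$. So both factors are
noninvertible. Moreover, the ideal generated by the minors of size $n-3$ of the
first factor becomes $(1-y^j)$. These ideals of $S$ are therefore distinct for
distinct $j$.

Refine each of these factorizations to a maximal one. The ideals of minors of
the partial products $A_1\cdots A_r$ are unchanged by equivalence. So one
equivalence class accounts for only finitely many $j$.
\end{proof}

These examples depend on cancellation among terms of degree greater than $n$.
Call~(\ref{chain}) \emph{balanced} if there are integers $w_{r,i}$, for
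$0\leq r\leq s$ and $1\leq i\leq n$, such that
$$w_{s,i}=w_{0,i}+n\qquad\text{and}\qquad
\deg\,(A_r)_{ij}\leq w_{r,j}-w_{r-1,i}.$$
Here $\deg0=-\infty$. Every factorization into homogeneous maps of graded free
modules is balanced. So is every factorization that is free of cancellation in
the sense of \cite[\S7]{Be}, meaning that no product
$(A_1)_{i_0i_1}\cdots(A_s)_{i_{s-1}i_s}$ has degree greater than $n$. To see
this, take $w_{0,j}=0$ and $w_{s,j}=n$, and for $0<r<s$ let $w_{r,j}$ be the
largest degree of a product $(A_1)_{i_0i_1}\cdots(A_r)_{i_{r-1}j}$.

To classify balanced factorizations we need two lemmas. Let $M$ be a finitely
generated graded $R$-module. Let $\kappa(M)\in\ZZ[\tau,\tau^{-1}]$ be its
Hilbert series multiplied by $(1-\tau)^{n^2}$. Let $\Delta=\Spec R$, and let
$\Delta^\circ\subset\Delta$ be the smooth open set of matrices of rank $n-1$.
Then $M$ has a class in $K_0(\Delta^\circ)$, which pulls back to a class
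$[M]_J$ in $K_0(J)=K_0(\PP^{n-1})$. Let $\chi:K_0(\PP^{n-1})\to\ZZ$ be the
Euler characteristic.

If $A$ is a homogeneous matrix that divides $f$, then $\cok A$ is locally free
on $\Delta^\circ$, being maximal Cohen--Macaulay. Also, $\ph(A)$ is obtained
from $A(E)$ by scaling rows and columns by powers of $t$. So
$[\cok A]_J=[P(A)]$ under the identification~(\ref{K0}).

\begin{lemma}\label{cong}
If $n$ is prime, then every finitely generated graded $R$-module $M$ satisfies
$$\kappa(M)\;\equiv\;\chi([M]_J)\,(1-\tau)^n
\pmod{\,n,\ (1-\tau)^{n+1}\,}.$$
\end{lemma}

\begin{proof}
Both sides are additive on exact sequences. Modulo the given ideal, the
congruence for $M$ implies the congruence for each shift of $M$. So it suffices
to check it on a set of classes that, with their shifts, generate the
Grothendieck group of graded $R$-modules.

Let $\widetilde\Delta\subset\Spec S\times\PP^{n-1}$ be the variety of pairs
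consisting of a matrix and a line in its kernel. The projection
$\pi:\widetilde\Delta\to\Delta$ is proper, commutes with the scaling action of
$\mathbb G_m$, and is an isomorphism over $\Delta^\circ$. Every irreducible
closed cone in $\Delta$ is the birational image of a $\mathbb G_m$-stable
closed subvariety of $\widetilde\Delta$. Indeed, one can choose a line in the
kernel of the generic point that is defined over the degree-zero part of the
function field of the cone, and take the closure. By induction on dimension,
$\pi_*=\sum(-1)^iR^i\pi_*$ is therefore surjective on Grothendieck groups of
$\mathbb G_m$-equivariant coherent sheaves.

Now $\widetilde\Delta$ is a vector bundle over $\PP^{n-1}$. By equivariant
homotopy invariance \cite[Thm.~4.1]{Th}, its Grothendieck group is generated by
the shifts of the pullbacks of the sheaves $\mathcal O(j)$. So we need only
check the classes $\xi_j=\pi_*\mathcal O_{\widetilde\Delta}(j)$. For these,
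$[\xi_j]_J=\ell^{-j}$. In $\Spec S\times\PP^{n-1}$, the variety
$\widetilde\Delta$ is the zero scheme of a regular section of
$\mathcal O(1)^n$ that is linear in $X$. Its Koszul resolution gives
$$\kappa(\xi_j)=\chi\bigl(\ell^{-j}(1-\tau\ell)^n\bigr),$$
where $\chi$ is applied to each coefficient of a power of $\tau$. Modulo the
prime $n$ we have $\ell^n-1\equiv u^n=0$. Hence
$(1-\tau\ell)^n\equiv1-\tau^n\equiv(1-\tau)^n$, as required.
\end{proof}

The first paragraph of the next proof is a $K$-theoretic version of a theorem
of Chen and Zhao \cite{CZ}: for prime $n$, the determinant is not a sum of
fewer than $n$ reducible forms. They prove it with the Chow ring of
$\mathrm{PGL}_n$.

\begin{lemma}\label{minimal}
Let $n$ be an odd prime, and let $AB=fI_N$, where $A$ and $B$ are $N\times N$
and $1\leq N\leq n$. Suppose there are integers $a_i$, $b_j$ such that $A_{ij}$
and $B_{ji}$ are homogeneous of degrees $b_j-a_i$ and $n-b_j+a_i$. Suppose also
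that no entry of $A$ or $B$ is a nonzero constant. Then $N=n$, and the numbers
$b_j-a_i$ are all equal to $1$ or all equal to $n-1$.
\end{lemma}

\begin{proof}
Fix $i$. In the sum $f=\sum_jA_{ij}B_{ji}$, let $g_1,\dots,g_r$ be the first
factors of the nonzero terms. Their degrees $d_1,\dots,d_r$ lie between $1$ and
$n-1$. The homology modules of the Koszul complex of $g_1,\dots,g_r$ over $S$
are annihilated by $f$. The alternating sum of their polynomials $\kappa$ is
$\prod_j(1-\tau^{d_j})$, which modulo $n$ vanishes to order exactly $r$ at
$\tau=1$. So $r\geq n$ by Lemma~\ref{cong}. Therefore $N=n$, and
$1\leq b_j-a_i\leq n-1$ for all $i$ and $j$.

By Lemma~\ref{cong} again, $\kappa(\cok A)=\sum_i\tau^{a_i}-\sum_j\tau^{b_j}$
is zero modulo $n$ and $\tau^n-1$. No $a_i$ is congruent to any $b_j$ modulo
$n$. So the number of $a_i$ in each residue class is a multiple of $n$, which
means that all the $a_i$ are congruent. They differ by less than $n$, so they
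are equal. Likewise the $b_j$ are equal. Let $d$ be the common value of
$b_j-a_i$. Then $P(A)$ has rank $d$, and $\kappa(\cok A)\equiv0\pmod n$.
Lemma~\ref{cong} now shows that $n$ divides $\chi([P(A)])$. Since
$\chi(d)=d$, we have $[P(A)]\neq d$. By~(\ref{class}), $c(P(A))\neq1$.

By Lemma~\ref{proj}, $P(A)\oplus P(B)$ is free of rank $n$. So
Lemma~\ref{roots} gives
$$c(P(A))\,c(P(B))=1+\gamma h^n$$
in $\ZZ[h]$, for some integer $\gamma$. We have just seen that $\gamma\neq0$,
so the two factors have degrees exactly $d$ and $n-d$. But $n$ is an odd prime.
Hence $1+\gamma h^n$ is irreducible over $\mathbb Q$ unless $\gamma$ is an
$n$th power. In that case it is the product of a linear polynomial and a
rescaled cyclotomic polynomial of degree $n-1$. Thus $d=1$ or $d=n-1$.
\end{proof}

\begin{theorem}\label{prime}
Let $n$ be an odd prime and $k$ any field. Then every balanced maximal
factorization of $\det(X)\,I_n$ is equivalent to one of Bergman's five.
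\end{theorem}

\begin{proof}
Using a new variable $x_0$ of degree $1$, homogenize each entry $(A_r)_{ij}$ to
degree $w_{r,j}-w_{r-1,i}$. We obtain a homogeneous factorization
$fI_n=\widetilde A_1\cdots\widetilde A_s$ over $S[x_0]$. For $0<r<s$, consider
the pair $A=\widetilde A_1\cdots\widetilde A_r$ and
$B=\widetilde A_{r+1}\cdots\widetilde A_s$. If either matrix has a nonzero
constant entry, homogeneous row and column operations split off from $(A,B)$ a
pair of $1\times1$ blocks, $(1,f)$ or $(f,1)$. Repeat this as long as possible,
put $x_0=0$ in the pair that remains, and apply Lemma~\ref{minimal}. There are
two possibilities. Either nothing remains, so that $\cok A$ is a graded free
$R[x_0]$-module, or one of $A$ and $B$ is a matrix of linear forms.

Suppose that the second possibility holds for some $r$. Write the linear matrix
as $\theta(X)+x_0\Gamma$, where $\theta$ is a linear endomorphism of $M_n(k)$
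and $\Gamma\in M_n(k)$. Its determinant is a nonzero constant times $f$, and so
does not involve $x_0$. Observe that $\det(X+\Gamma')=\det(X)$ implies
$\Gamma'=0$, by the terms of degree $n-1$. Applied to $\Gamma'\in\ker\theta$,
this shows that $\theta$ is bijective. Applied to
$\Gamma'=\theta^{-1}(\Gamma)$, it shows that $\Gamma=0$.

By a theorem of Dieudonn\'e \cite{Di}, a linear bijection of $M_n(k)$ that
preserves the singular matrices has the form $UXU'$ or $UX\tr U'$, with $U$ and
$U'$ invertible. So, up to invertible factors, one of $A$ and $B$ is $X$ or
$X\tr$, and the other is its adjoint. Both are atoms, by Theorem~\ref{main}.
Hence $s=2$, and the factorization is equivalent to one of the first four.

Otherwise the cokernels of all the partial products
$\widetilde A_1\cdots\widetilde A_r$ are graded free $R[x_0]$-modules, say of
ranks $0=d_0<d_1<\dots<d_s=n$. The natural surjections between them split. So
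we can choose a homogeneous basis of $R[x_0]^n$ adapted to their kernels. By
the graded Nakayama lemma it lifts to a basis $v_1,\dots,v_n$ of $S[x_0]^n$.
The columns of the $r$th partial product then span the same module as
$fv_1,\dots,fv_{d_r},v_{d_r+1},\dots,v_n$. Putting $x_0=1$, we find invertible
matrices $U_r$, with $U_s=U_0$, such that
$$U_0\,A_1\cdots A_r\,U_r^{-1}=\diag(fI_{d_r},I_{n-d_r}).$$
Each $A_r$ is an atom, so $d_r=d_{r-1}+1$. The factorization is therefore
equivalent to the diagonal one.
\end{proof}

Bergman also asks whether cancellation can always be removed by passing to an
equivalent factorization. Proposition~\ref{many} and Theorem~\ref{prime} show
that it cannot.

\begin{corollary}
For prime $n\geq5$, infinitely many equivalence classes of maximal
factorizations of $\det(X)\,I_n$ contain no balanced factorization.\qed
\end{corollary}

\section{Further questions.}\label{questions}

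Theorem~\ref{functor} is a complete classification in characteristic~$0$. In
characteristic $p$ it omits the Frobenius twists. Such a twist is
$\rho((x_{ij}^q))$, where $q>1$ is a power of $p$ and $\rho$ is not a twist.
Every factorization of $\rho(X)$ gives a factorization of the twist, and $f^q$
is not an atom. So the only cases not treated here are the twists of $\bw^1$,
of $\bw^2$ for $n\geq3$, and of $\bw^{n-1}$ for odd $n$. Are they all atoms?
They do not divide $f$, so Lemma~\ref{proj} does not apply to them.

We do not know whether Theorem~\ref{prime} holds for odd composite $n$. Nor do
we know whether Bergman's list is complete over the power series ring $\Sh$.
The examples of Proposition~\ref{many} do not decide this, because
$1-\delta^j$ is a unit in $\Sh$.

\end{document}
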